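\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.16in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ph}{\pi^{\mathrm{pro}}}
\newcommand{\il}{\varprojlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Universality of tiling spaces and the range of the topological space group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aperiodic tilings, tiling spaces, space groups, shape theory, substitutions, undecidability.}

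\begin{document}

\begin{abstract}
We determine which groups are the topological space groups of repetitive aperiodic tilings of finite local complexity. In every dimension $d\geqslant2$, and for every finite point group $G$, they are exactly the inverse limits of towers of finitely presented groups mapping compatibly onto $G$. All of them occur among the tilings of a single hull, so the topological space group depends on the base point. The same construction shows that tiling spaces are universal for shape below their top degree: for every continuum $Y$ there is a repetitive aperiodic tiling whose hull has a $d$-connected shape morphism to $\T^d\times Y$. Every finitely presented group is realised by a primitive block substitution, and triviality of the topological space group is undecidable for substitution tilings. For model sets with generic polytopal windows, on the other hand, the topological space group equals the aperiodic space group of crystallography.
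\end{abstract}

\maketitle

\section{Introduction}

The space groups of periodic patterns in $\R^d$ have been known as abstract groups since the work of Bieberbach and Zassenhaus \cite{Zas}. They are the groups containing $\Z^d$ as a normal, maximal abelian subgroup of finite index, and there are finitely many in each dimension. An aperiodic tiling $T$ has no translational symmetry, and its structure is recorded instead by a topological space, its translational hull $\Om_t$. Hunton and Walton \cite{HW} used this space to extend the notion of space group. The point group $G$ of $T$ acts on $\Om_t$, and the \emph{topological space group} $\Gamma(T)$ is the shape fundamental group, based at $T$, of the Borel construction $\Om_G$. It is the classical space group when $T$ is periodic. For rational projection tilings it maps onto the aperiodic space group used by crystallographers.

In this article we prove the counterpart of Zassenhaus's theorem for this invariant, as part of a general answer to the question of what the topology of a tiling space can be. Throughout, $d\geqslant2$ and tilings have translational finite local complexity (FLC). The tilings we construct are all repetitive and aperiodic.

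Few topological space groups have been identified. The aperiodic examples computed in \cite{HW} are virtually abelian or virtually products of free groups. The shapes of hulls are studied in \cite{FHK,GHK,CH}, and G\"ahler, Liu and Sadun \cite{GLS} have recently related their profinite fundamental groups to finite covers. The closest realisation theorem that we know of is due to Paviet Salomon and Vanier \cite{PV}: every finitely presented group is the projective fundamental group, in the sense of Geller and Propp \cite{GP}, of a two-dimensional subshift of finite type. Those subshifts are not minimal. In a minimal system every patch must recur in every orbit, and each condition imposed to force this can create new topology. In a different direction, Deeley, Putnam and Strung \cite{DPS} realise prescribed finitely generated cohomology by connected spaces carrying a minimal homeomorphism. Their spaces are not tiling spaces.

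Our main result is Theorem \ref{thm:range}. Fix any finite group $G<\mathrm{O}(d)$. \emph{A group, with its homomorphism to $G$, is the topological space group of a repetitive aperiodic tiling of $\R^d$ with point group $G$ if and only if it is the inverse limit of a tower of finitely presented groups mapping compatibly onto $G$. Moreover, there is one hull in which all of these groups occur.} The list includes every finitely presented group with a surjection to $G$, and every metrisable profinite group with a continuous one.

This settles two questions left open in \cite{HW}. The first is whether $\Gamma(T)$ depends on the choice of $T$ in its hull. Such dependence is familiar for general continua, and we find that it can be as strong as possible among locally indistinguishable tilings. The second is whether a $G$-symmetric tiling somewhere in the hull forces $\Gamma(T)\to G$ to be onto, as a $G$-symmetric translate of $T$ does. Hunton and Walton expected not, but had no example. Corollary \ref{cor:basepoint} gives one for every non-trivial $G$.

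The construction is not confined to fundamental groups. Theorem \ref{thm:universal} says that \emph{for every pointed continuum $Y$ there is a repetitive aperiodic tiling of $\R^d$ and a shape morphism $\Om_t\to\T^d\times Y$ that is an isomorphism on homotopy pro-groups below degree $d$ and an epimorphism in degree $d$.} The torus may be replaced by the hull of any repetitive aperiodic tiling. Neither the torus factor nor the bound $d$ can be removed. It follows that the shape groups of tiling spaces below degree $d$ are exactly those of arbitrary continua.

These phenomena occur already for self-similar tilings. Theorem \ref{thm:subst} realises each finitely presented group by an explicit primitive block substitution. Hence no algorithm decides whether the topological space group of a substitution tiling is trivial, or whether its hull has a non-abelian finite cover. This contrasts with cohomology, which Anderson and Putnam \cite{AP} present as the direct limit of a computable endomorphism.

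The topological input is in Section \ref{sec:conn}. A finite choice, made at a bounded place in an orbit, changes a space only in dimensions $d$ and higher, because the place can be moved in $d$ independent directions. This extends the description of a codimension one projection tiling space as a punctured torus \cite{FHK}. It also shows that the topological and crystallographic space groups agree for generic model sets (Corollary \ref{cor:modelsets}). In Section \ref{sec:decorate} we label sparser and sparser point sets by the vertices of a complex, in the manner of the homshifts studied in \cite{CGHO}, and force repetitivity by inserting null-homotopic patches. The markers and codes used there are standard devices of symbolic dynamics, going back to Krieger \cite{Kri}. Section \ref{sec:schemes} supplies the spaces on which this construction is performed, and Section \ref{sec:groups} treats space groups. We do not control the top degree, and so do not decide which finite complexes have exactly the shape of a tiling space.

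\section{Patterns, hulls and shape}\label{sec:prelim}

We fix $d\geqslant2$ and a finite subgroup $G$ of $\mathrm{O}(d)$. Reflections are allowed, so our point group is the one written $G_\pm$ in \cite{HW}. We write $B_r(x)$ for an open ball in $\R^d$, and $B_r=B_r(0)$. A \emph{compactum} is a compact metrisable space and a \emph{continuum} is a non-empty connected one.

It is convenient to work with FLC Delone sets whose points carry labels from a finite set, the labels being preserved by isometries. Such a set is S-MLD to a polyhedral tiling, with the same hull and point group \cite{BG,HW}, and we call it a tiling too.

\subsection{Patterns and bases}

\begin{definition}
Let $X$ be a compactum with a continuous action $(z,x)\mapsto z+x$ of $\R^d$. A \emph{pattern} on $X$ is a continuous equivariant map $P$ from $X$ to a compact space of tilings of finite local complexity. Its \emph{transversal} is $\Xi=\{z: 0\in P(z)\}$. For a clopen set $C\subset\Xi$ we put
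\[
C(z)=\{x\in\R^d: z-x\in C\}\subset P(z).
\]
\end{definition}

For nearby points $z$ of $\Xi$ the sets $P(z)$ agree exactly on a large ball, and so do the sets $C(z)$. If the action is minimal and $C$ is non-empty, then $z\mapsto C(z)$ is again a pattern. Given a finite clopen partition $\beta$ of $\Xi$, the \emph{$\beta$-patch of radius $R$} at $z\in\Xi$ is the set of $x\in P(z)$ with $|x|\leqslant R$, each labelled by the cell of $\beta$ containing $z-x$. It is a locally constant function of $z$.

\begin{definition}
A \emph{base} is a compactum $\ZZ$ with a continuous action of $\R^d\rtimes G$ and a pattern $P$ such that:
\begin{itemize}
\item[(B1)] $\R^d$ acts freely and minimally, and $P(gz)=gP(z)$ for $g\in G$;
\item[(B2)] the transversal $\Xi$ is totally disconnected;
\item[(B3)] for every finite clopen partition $\beta$ of $\Xi$ we have $\log\nu_\beta(R)=o(R^d)$, where $\nu_\beta(R)$ is the largest number of different $\beta$-patches of radius $R$ among points of $\Xi$ with the same image under $P$.
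\end{itemize}
\end{definition}

\begin{example}\label{ex:hull}
The hull of a repetitive aperiodic tiling, if preserved by $G$, is a base. Here $P$ is the identity and $\nu_\beta=1$.
\end{example}

\subsection{Connectivity in shape theory}

We refer to \cite{MS} for shape theory. For a pointed continuum $(X,x)$ we write $\ph_k(X,x)$ for its $k$th homotopy pro-group. The inverse limit of this pro-group is the $k$th \emph{shape group}. A pointed shape morphism is an \emph{$n$-equivalence} if it induces isomorphisms on $\ph_k$ for $k<n$ and an epimorphism for $k=n$. For a map of continua we require this at every base point.

The class of $n$-equivalences is closed under composition, free homotopy, and product with a finite connected polyhedron. It is also closed under inverse limits, since $\ph_k$ takes inverse limits of continua to limits of pro-groups. We use the following form of Smale's theorem \cite{Sma}, proved in \cite[\S8]{Dyd}.

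\begin{theorem}\label{thm:smale}
Let $n\geqslant1$. A surjection from a compactum to a continuum whose point inverses are $(n-1)$-connected compact polyhedra has connected domain and is an $n$-equivalence.
\end{theorem}

\begin{lemma}\label{lem:remove}
Let $X$ be a continuum and $X'\subset X$ a closed set such that $X\setminus X'$ is homeomorphic to $M\times\R^{d+1}$, with $M$ locally compact. Then $X'$ is a continuum and $X'\to X$ is a $d$-equivalence.
\end{lemma}

\begin{proof}
For a continuous, compactly supported $\alpha\colon M\to[0,\infty)$, let $X_\alpha$ be the closed set obtained from $X$ by deleting the points $(c,t)$ with $|t|<\alpha(c)$. Define $h\colon X_\alpha\to X$ by
\[
h(c,t)=\bigl(c,\ 2(|t|-\alpha(c))\,t/|t|\bigr)\qquad\text{if }0<\alpha(c)\leqslant|t|\leqslant2\alpha(c),
\]
and as the identity elsewhere. This moves $t$ by at most $\alpha(c)$, and is the identity outside a compact subset of $X\setminus X'$. So $h$ is continuous, and linearly homotopic to the inclusion. It is onto, and its point inverses are points or $d$-spheres. By Theorem \ref{thm:smale}, $X_\alpha$ is a continuum and $X_\alpha\to X$ is a $d$-equivalence. Finally, $X'$ is the intersection of a decreasing sequence of the sets $X_\alpha$.
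\end{proof}

\subsection{Borel constructions}

Let $E=G*G*G$, a finite simply connected complex with a free $G$-action, and choose a base point in it. For a continuum $X$ with a $G$-action put $X_G=(X\times E)/G$. As $E$ is simply connected, this has the same fundamental pro-group as the usual Borel construction. The topological space group of a repetitive tiling $T$ with point group $G$ is
\[
\Gamma(T)=\il\,\ph_1\bigl((\Om_t)_G,T\bigr),
\]
and it comes with a homomorphism to $\pi_1(E/G)=G$.

\begin{definition}
Let $(X,x)$ and $(X',x')$ be pointed continua with $G$-actions; the base points need not be fixed. An \emph{equivariant $d$-equivalence} from $(X,x)$ to $(X',x')$ consists of presentations $X=\il X_n$ and $X'=\il X'_n$ by continua and $G$-maps, together with pointed $G$-maps $f_n\colon X_n\to X_n'$. Each $f_n$ must be a $d$-equivalence, and the $f_n$ must commute with the bonding maps up to $G$-homotopies that are stationary on the base points.
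\end{definition}

By continuity, these data define a pointed shape morphism $X\to X'$ that is a $d$-equivalence.

\begin{lemma}\label{lem:borel}
The pro-group $\ph_1(X_G,x)$ is a tower of finitely presented groups mapping compatibly onto $G$, with kernel $\ph_1(X,x)$. An equivariant $d$-equivalence induces an isomorphism $\ph_1(X_G,x)\cong\ph_1(X'_G,x')$ over $G$.
\end{lemma}

\begin{proof}
Expand $X_G$ as a tower of finite connected polyhedra over $E/G$. Their induced $G$-covers form an expansion of $X\times E$, and are connected because $X\times E$ is. This proves the first statement. Each $f_n$ induces an isomorphism on kernels, as $d\geqslant2$, and hence on the extensions by $G$. The homotopies descend to pointed homotopies of Borel constructions, so we may pass to the limit in $n$.
\end{proof}

\section{Two connectivity theorems}\label{sec:conn}

Both results of this section are proved in the same way. We replace a finite choice by a probability measure, which makes the fibres of a map contractible. We then use Lemma \ref{lem:remove} to delete the measures that are not point masses. Of the $d+1$ Euclidean coordinates needed, $d$ come from translation and one from the masses.

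\subsection{Cutting along sparse sets}

\begin{theorem}\label{thm:cut}
Let $\pi\colon X\to Z$ be an $\R^d$-equivariant surjection from a compactum to a continuum, and let $P$ be a pattern on $X$ that is injective on each fibre. Suppose there is an $m$ such that, on each fibre, the tilings $P(\xi)$ all agree outside a set of at most $m$ points. Then $X$ is a continuum and $\pi$ is a $d$-equivalence.
\end{theorem}

\begin{proof}
The fibres have bounded cardinality. Let $X''$ be the compactum of probability measures on $X$ supported in a single fibre. It contains $X$ as the point masses. The point inverses of $X''\to Z$ are simplices, so by Theorem \ref{thm:smale} it suffices to treat the inclusion $X\subset X''$.

For $\mu\in X''$ let $s(\mu)=|\supp\mu|$, and let $S(\mu)\subset\R^d$ be the set of points at which the tilings $P(\xi)$, $\xi\in\supp\mu$, do not all agree. Suppose that $\mu_k\to\mu$. After passing to a subsequence, $\supp\mu_k=\{\xi_1^k,\dots,\xi_s^k\}$ with $\xi_i^k\to\xi_i$, and $\supp\mu\subset\{\xi_1,\dots,\xi_s\}$. On balls with radii tending to infinity we have $P(\xi_i^k)=P(\xi_i)+t_i^k$, where $t_i^k\to0$. Tilings in one fibre share all but $m$ points, so uniform discreteness forces $t_i^k=t^k$ to be independent of $i$ for large $k$. Therefore
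\[
s(\mu)\leqslant s(\mu_k)\qquad\text{and}\qquad S(\mu)+t^k\subset S(\mu_k).
\]
Thus $s$ and $|S|$ are lower semicontinuous. The sets $\{s+|S|\leqslant l\}$ form a finite closed filtration of $X''$, beginning with $X$ at $l=1$.

On a stratum $\{s+|S|=l\}$ with $l>1$, both $s$ and $|S|$ are locally constant, $s\geqslant2$, and $S$ is non-empty. Along a convergent sequence in the stratum we eventually have $S(\mu_k)=S(\mu)+t^k$, and the points of the supports and their masses converge. So the lexicographically least point of $S(\mu)$ defines a continuous equivariant map to $\R^d$. Order the points of $\supp\mu$ lexicographically by the restrictions of their tilings to $S(\mu)$. The masses then define a continuous map to an open $(s-1)$-simplex.

These two maps identify the part of the stratum with given $s$ with $M\times\R^d\times\R^{s-1}$. Here $M$ is the locally compact set of those measures which have equal masses and for which $S$ has least point $0$. Now remove the strata in turn, starting from the top, using Lemma \ref{lem:remove}.
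\end{proof}

\begin{corollary}\label{cor:modelsets}
Let $T$ be a repetitive model set with Euclidean internal space, whose window $W$ is compact and the closure of its interior. Suppose that each coset of the projected lattice meets $\partial W$ in at most $m$ points. Then the torus parametrisation $\Om_t\to\T^N$ is a $d$-equivalence, and $\Gamma(T)\cong\pi_1((\T^N)_G)$.
\end{corollary}

\begin{proof}
The torus parametrisation is the maximal equicontinuous factor, so it is a $G$-map. Tilings in one of its fibres differ only at points projecting to $\partial W$ \cite{Sch}. Apply Theorem \ref{thm:cut} and Lemma \ref{lem:borel}.
\end{proof}

The group $\pi_1((\T^N)_G)$ is the form in which \cite[\S5.4]{HW} recovers the aperiodic space group of crystallography. The hypothesis holds for any polytope whose faces lie in level sets of linear forms that are injective on the projected lattice. Almost every linear form has this property.

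\subsection{Labellings by a complex}\label{sec:labels}

Let $X$ be a continuum with an $\R^d$-action and a pattern $D$. Choose $\rho$ so that every open ball of radius $\rho$ meets every $D(z)$, and put $N(z)=D(z)\cap B_\rho$. Let $Y$ be a finite connected simplicial complex with vertex set $Y^0$, and let
\[
A=Y^0\times\{0,1,2\}.
\]
We call the two coordinates of a label $a\in A$ its \emph{vertex} $\bar a$ and its \emph{symbol}. A labelling of a set by $A$ is \emph{admissible} if its vertices span a simplex of $Y$. Define
\[
K=\{(z,\ell): z\in X,\ \ell\text{ an admissible labelling of }N(z)\}.
\]
A sequence $(z_k,\ell_k)$ converges to $(z,\ell)$ if $z_k\to z$ and, for each $v\in N(z)$, the point of $D(z_k)$ near $v$ eventually has label $\ell(v)$. So a label is forgotten as its point leaves $B_\rho$. This makes $K$ a compactum: it embeds as a closed set in a space of pairs consisting of a point of $X$ and the measure $\sum_v(\rho-|v|)\delta_{(v,\ell(v))}$. Define
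\[
f\colon K\to X\times Y,\qquad f(z,\ell)=\left(z,\ \frac{\sum_{v\in N(z)}(\rho-|v|)\,\overline{\ell(v)}}{\sum_{v\in N(z)}(\rho-|v|)}\right).
\]
If $G$ acts compatibly on $X$ and $D$, and simplicially on $Y$, then it acts on $K$ and $f$ is a $G$-map.

\begin{theorem}\label{thm:labels}
The space $K$ is a continuum and $f$ is a $d$-equivalence.
\end{theorem}

\begin{proof}
For $y\in Y$ let $\tau(y)$ be the simplex spanned by the vertices at which $y$ has its largest barycentric coordinate. For a simplex $\tau$ let $A_\tau$ be the set of labels with vertex in $\tau$. Let $K''$ consist of the triples $(z,y,\mu)$, where $\mu$ assigns to each $v\in N(z)$ a probability measure $\mu_v$ on $A_{\tau(y)}$. Topologise $K''$ in the same way as $K$. It is compact, since $\tau(y')\subset\tau(y)$ for $y'$ near $y$. Let $K'\subset K''$ be the closed set where every $\mu_v$ is a point mass.

The projection $K''\to X\times Y$ is onto, and its point inverses are products of simplices. The projection $K'\to K$ is also onto. If the vertices of $\ell$ span $\tau$, then the point inverse of $(z,\ell)$ is the dual cone $\{y:\tau\subset\tau(y)\}$, a contractible polyhedron. The composite $K'\to K\to X\times Y$ is linearly homotopic to the projection, because both $Y$-coordinates lie in the carrier of $y$. By Theorem \ref{thm:smale} it suffices to show that $K'$ is a continuum and $K'\subset K''$ is a $d$-equivalence.

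Choose a label $a_\tau\in A_\tau$ for each simplex $\tau$. To a point of $K''$ attach the data
\[
\tau=\tau(y),\qquad S=\{v\in N(z):\mu_v\neq\delta_{a_\tau}\},\qquad s=\sum_{v}\bigl(|\supp\mu_v|-1\bigr).
\]
On passing to a limit, $\tau$ can only grow. If it does not grow, then $|S|$ and $s$ can only decrease. So the triple $(-\dim\tau,|S|,s)$ is lower semicontinuous for the lexicographic order. Its sublevel sets, each together with $K'$, form a finite closed filtration of $K''$ beginning with $K'$.

On a stratum of $K''\setminus K'$ we have $s\geqslant1$, so $S$ is non-empty. Write $S=S_0+x$, where $x$ is the lexicographically least point of $S$. Then $\tau$, $S_0$ and the supports of the $\mu_v$ for $v\in S$ are locally constant on the stratum, and take finitely many values. On the piece where they are fixed, a point is freely and continuously specified by:
\begin{itemize}
\item the point $z-x$, in the compact set $\{c: S_0\subset D(c)\}$;
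\item the point $y$, in the locally compact set $\{y:\tau(y)=\tau\}$;
\item the vector $x$, in the open convex set $\{x: S_0+x\subset B_\rho\}\cong\R^d$;
\item the masses, in a product of open simplices of total dimension $s$.
\end{itemize}
All points of $N(z)\setminus S$ carry $a_\tau$, so there is no further choice. Each stratum therefore has the form $M\times\R^{d+1}$, and Lemma \ref{lem:remove} completes the proof.
\end{proof}

\section{Decorating a base}\label{sec:decorate}

We now build a minimal tiling space as an inverse limit of the spaces $K$ of Section \ref{sec:labels}. Throughout this section $\ZZ$ is a base, with pattern $P$ and transversal $\Xi$, and $z_0$ is a point of $\ZZ$.

\subsection{Symmetric markers}

The stabiliser of a point $z\in\ZZ$ in $\R^d\rtimes G$ contains no non-trivial translation, so it has at most $|G|$ elements. Each non-trivial element has finite order, and its fixed set in $\R^d$ is a proper affine subspace. These subspaces cannot cover $P(z)$, so some point of $\Xi$ has trivial stabiliser in $G$. Choose a clopen neighbourhood $F\subset\Xi$ of this point whose $G$-translates are disjoint, and put $C_1=GF$. Each $u\in C_1(z)$ then has a \emph{frame}, the unique $g\in G$ with $z-u\in gF$.

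\begin{lemma}\label{lem:markers}
There is a constant $\kappa\geqslant1$, depending only on $d$ and $G$, with the following property. Let $C\subset\Xi$ be non-empty, clopen and $G$-invariant. For all large $r$ there is a $G$-invariant clopen set $C'\subset C$ such that $C'(z_0)$ misses $B_r$ and, for every $z$, the points of $C'(z)$ are more than $r$ apart and every point of $\R^d$ is within $\kappa r$ of one of them.
\end{lemma}

\begin{proof}
Call $c\in C$ \emph{bad} if $c=gc+t$ for some $g\neq1$ and $|t|\leqslant r$, or if $c=g(z_0-t)$ for some $g\in G$ and $|t|\leqslant r$. The bad set is closed and $G$-invariant.

If $z-x$ is bad for the first reason, then a non-trivial element $\gamma$ of the stabiliser of $z$ moves $x$ by at most $r$. The barycentre of the $\gamma$-orbit of $x$ is fixed by $\gamma$ and lies within $|G|r$ of $x$. The $x$ for which $z-x$ is bad for the second reason lie in at most $|G|$ closed balls of radius $r$, by freeness. So all bad points of $C(z)$ lie within $|G|r$ of a union of $2|G|$ hyperplanes. A comparison of volumes gives a $\kappa_0$, depending only on $d$ and $G$, such that every ball of radius $\kappa_0r$ contains a ball of radius $r$ missing this region. For large $r$ the smaller ball contains a point of $C(z)$, which is good.

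Each good $c$ has a clopen neighbourhood $U\subset C$ of good points such that the points of $(GU)(z)$ are always more than $r$ apart. Otherwise a limit would give $gc=g'c+t$ with $0<|t|\leqslant r$, and $c$ would be bad. By compactness of $\ZZ$ there are finitely many such sets $U_1,\dots,U_k$ such that $\bigcup_iU_i(z)$ meets every open ball of radius $\kappa_0r$, for every $z$.

Start with $GU_1$. At stage $i$, add those $c\in GU_i$ for which $c-x$ does not belong to the set already chosen for any $|x|\leqslant r$. Every stage is clopen and $G$-invariant, and the last has the required properties with $\kappa=\kappa_0+1$.
\end{proof}

\subsection{The construction}

Let $Y=\il(Y_n,p_n)$, where the $Y_n$ are finite connected simplicial complexes with simplicial $G$-actions and the $p_n\colon Y_{n+1}\to Y_n$ are simplicial $G$-maps. A \emph{vertex thread} is a point $y=(y_n)$ of $Y$ for which every $y_n$ is a vertex.

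\begin{theorem}\label{thm:decorate}
There is a minimal space $\Om$ of aperiodic FLC tilings of $\R^d$, all with point group $G$, with the following property. For every vertex thread $y$ there is a tiling $T_y\in\Om$ and an equivariant $d$-equivalence
\[
(\Om,T_y)\longrightarrow\bigl(\ZZ\times Y,(z_0,y)\bigr).
\]
If $G$ fixes $z_0$ and $y$, then it fixes $T_y$.
\end{theorem}

\begin{proof}
We choose $G$-invariant clopen sets $C_1\supset C_2\supset\cdots$ and radii $\rho_n$, and write $D_n(z)=C_n(z)$. Let $A_n$, $N_n(z)$ and $f_n\colon K_n\to\ZZ\times Y_n$ be the objects of Section \ref{sec:labels} for $D_n$, $\rho_n$ and $Y_n$. The set $C_1$ has been chosen, and $\rho_1$ is any sufficiently large number. Suppose that $K_1,\dots,K_n$ and bonding maps between them are given. Steps 1 to 4 construct $K_{n+1}$ and a map $\sigma_n\colon K_{n+1}\to K_n$. We abbreviate $\rho=\rho_n$ and $\rho^*=(2|Y_n^0|+2)\rho$.

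\emph{Step 1: the patches to be inserted.} Cover $K_n$ by non-empty open sets $O_1,\dots,O_J$ whose images in each $K_i$, $i\leqslant n$, have diameter less than $1/n$. By (B2), each $O_j$ contains a set of the form
\[
\{(c+t_j,\ell_j): c\in\Xi_j\}.
\]
Here $\Xi_j\subset\Xi$ is non-empty and clopen, $t_j\in\R^d$, the set $N_n(c+t_j)$ is independent of $c\in\Xi_j$, and $\ell_j$ is a fixed admissible labelling of it. By minimality there is an $r_1$ such that, for every $z$ and $j$, every ball of radius $r_1$ contains a point $x$ with $z-x\in\Xi_j+t_j$.

Choose balls $B^1,\dots,B^J$ of radius $r_1$ such that the concentric balls of radius $r_1+\rho^*+2\rho$ are disjoint from one another and from $B_{5\rho}$. Choose $r_0$ so that $B_{r_0}$ contains all these balls.

\emph{Step 2: the next scale.} Let $\beta$ be a clopen partition of $\Xi$ into sets of diameter less than $1/n$. For large $r$ the annulus $r_0<|u|<r/3$ contains at least a fixed multiple of $r^d$ points of each $D_n(z)$. By (B3) we can choose $r>3(r_0+2\rho)$ so that this number always exceeds
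\[
\log_2\bigl(|A_{n+1}|\,\nu_\beta(R)\bigr),\qquad\text{where }R=\kappa r,
\]
and so that Lemma \ref{lem:markers} applies to $C_n$. Let $C_{n+1}$ be the set it gives, and put $\rho_{n+1}=\rho+R+1$.

There is an $R'$ such that at most $\nu_\beta(R)$ different $\beta$-patches of radius $R$ occur among the points of $\Xi$ with a given $P$-patch of radius $R'$. Otherwise, letting $R'\to\infty$ and taking limits would contradict the definition of $\nu_\beta(R)$. For each such $P$-patch, number the $\beta$-patches that occur with it.

\emph{Step 3: the rule.} For $u\in D_n(z)$ let $w(u)$ be the nearest point of $D_{n+1}(z)$. Break ties by the lexicographic order on the vectors $g^{-1}(w-u)$, where $g$ is the frame of $u$. Given a label $a\in A_{n+1}$ at $w=w(u)$, we define a label in $A_n$ at $u$. Put $b=p_n(\bar a)$. The \emph{default} label is $(b,0)$.

The default is changed only when $|u-w|<r/3$. We describe the changes when $w=0$ and $w$ has the identity frame. In general, we move to this position by an element of $\R^d\rtimes G$, apply the rule, and move back.

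\begin{itemize}
\item \emph{Marker.} The point $0$ has label $(b,2)$. The other points of $D_n(z)\cap B_{4\rho}$ have label $(b,1)$.

\item \emph{Bubbles.} For each $j$, let $x_j$ be the lexicographically least point of $B^j$ with $z-x_j\in\Xi_j+t_j$. Label $D_n(z)\cap B_\rho(x_j)$ by the translate of $\ell_j$. Let $\tau_j$ be the simplex spanned by the vertices of $\ell_j$, and fix a shortest edge path $b_1,\dots,b_k=b$ from $\tau_j$ to $b$. For $1\leqslant i\leqslant k$, give the label $(b_i,0)$ to the points in the shell
\[
(2i-1)\rho\leqslant|u-x_j|<(2i+1)\rho.
\]
The union $Q$ of $\tau_j$ and the path is a contractible subcomplex of $Y_n$. All the shells lie in $B_{\rho^*-\rho}(x_j)$.

\item \emph{Code.} List the points of $D_n(z)$ in the annulus $r_0<|u|<r/3$ lexicographically. Label them $(b,0)$ or $(b,1)$ so as to record, in binary, the label $a$ and the number of the $\beta$-patch of radius $R$ at $z$. There is room by Step 2.
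\end{itemize}

The label at $u$ depends only on the label at $w(u)$ and on $z-u\in C_n$, and it is locally constant in the latter. The rule commutes with $\R^d\rtimes G$. We write $\sigma_n\ell$ for the labelling it derives from $\ell$.

Suppose that $\ell$ is admissible on $B_{\rho+R}(x)$. We claim that $\sigma_n\ell$ is admissible on $B_\rho(x)$. If $B_\rho(x)$ misses every bubble, its vertices are images under $p_n$ of the vertices of one simplex. Otherwise it meets at most two consecutive shells of one bubble, where we count the central ball as a shell and extend the last shell outwards. The vertices then lie in $\tau_j$ or in an edge of the path. This proves the claim, so the rule defines a continuous $G$-map $\sigma_n\colon K_{n+1}\to K_n$.

\emph{Step 4: the homotopy.} Let $\sigma_n^0$ be the map obtained by using the default label everywhere. The $Y_n$-coordinates of $f_n\sigma_n^0$ and $(\mathrm{id}\times p_n)f_{n+1}$ always lie in a common simplex, so these maps are linearly homotopic.

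The maps $f_n\sigma_n$ and $f_n\sigma_n^0$ agree outside the closed subset of $K_{n+1}$ where the origin is within $\rho^*$ of the centre of a bubble. On this set the index $j$, the vertex $b$ and the frame of $w$ are locally constant. There, in the normalised position, $f_n\sigma_n^0$ has $Y_n$-coordinate $b$. The map $f_n\sigma_n$ has $Y_n$-coordinate in $Q$, and equal to $b$ when the origin is at distance exactly $\rho^*$. Fix a strong deformation retraction of $Q$ to $b$ for each pair $(j,b)$, and transport it by the frame. This gives a $G$-homotopy from $f_n\sigma_n$ to $f_n\sigma_n^0$. Hence
\[
f_n\sigma_n\simeq(\mathrm{id}\times p_n)f_{n+1}\qquad\text{equivariantly.}
\]

\emph{Step 5: the limit is minimal.} Let $\Om=\il(K_n,\sigma_n)$. Since $\rho_{n+1}=\rho_n+R+1$ at each stage, a point of $K_m$ determines the level $n$ labels on $B_{\rho_n+m-n}$. By Step 3 they are admissible on each ball of radius $\rho_n$ inside it. So $\Om$ is the space of sequences $(z,\ell_1,\ell_2,\dots)$, where $\ell_n$ labels the whole of $D_n(z)$, is admissible on every ball of radius $\rho_n$, and equals $\sigma_n\ell_{n+1}$. In particular $\R^d\rtimes G$ acts on $\Om$. The action of $\R^d$ is free, since it is free on $\ZZ$.

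By minimality of $\ZZ$, every $D_{n+1}(z)$ has a point with the identity frame. The bubbles around that point show that the image in $K_n$ of any $\R^d$-orbit meets each $O_j$. So the image of the orbit in $K_i$ is $1/n$-dense in the image of $\Om$, for all $n\geqslant i$. Hence every orbit is dense.

\emph{Step 6: the limit is a tiling space.} We claim that a point of $\Om$ is determined by $P(z)$, the set $D_1(z)$ with its frames, and $\ell_1$. Suppose that $D_n(z)$ and $\ell_n$ are known. Then $D_{n+1}(z)$ is the set of points with symbol $2$ that have no point with symbol $0$ at distance less than $4\rho_n$. Indeed, any other point with symbol $2$ is in the central ball of a bubble. The first shell of that bubble contains a ball of radius $\rho_n$, hence a point of $D_n(z)$, and this has symbol $0$ and is at distance less than $4\rho_n$.

For $w\in D_{n+1}(z)$ with frame $g$, the code and $P(z)$ now give $\ell_{n+1}(w)$ and the $\beta$-patch of radius $R$ at $g^{-1}(z-w)$. By induction we know every $D_n(z)$ and $\ell_n$. Moreover a fixed $x\in P(z)$ is within $R$ of some $w$, so we know $g^{-1}(z-x)$ up to an error of $1/n$. Letting $n\to\infty$ determines $z$, and proves the claim.

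To obtain a tiling, start with $P(z)$. At each $u\in D_1(z)$ with frame $g$, add the label $g^{-1}\ell_1(u)$, and add new points $u+\varepsilon ge_i$ with new labels $i=1,\dots,d$. Here $e_i$ is the standard basis and $\varepsilon$ is small and fixed. This is a continuous injection of $\Om$ into a space of FLC tilings, equivariant for $\R^d\rtimes G$. By Step 5 its image is the hull of each of its elements, and these are repetitive and aperiodic. The group $G$ preserves the hull. An isometry carrying one large patch to another carries one cluster of new points to another, so its linear part is in $G$. Thus the point group is exactly $G$.

\emph{Step 7: base points.} Given a vertex thread $y$, let $\omega_n\in K_n$ be $z_0$ with the constant labelling $(y_n,0)$. As $D_{n+1}(z_0)$ misses $B_r$ and $r-\rho>r/3$, all points of $N_n(z_0)$ receive default labels. So $\sigma_n(\omega_{n+1})=\omega_n$ and $f_n(\omega_n)=(z_0,y_n)$, and the homotopy of Step 4 is stationary at $\omega_{n+1}$. Let $T_y=(\omega_n)$. It is fixed by $G$ if $z_0$ and $y$ are. Each $f_n$ is a $d$-equivalence by Theorem \ref{thm:labels}, and the theorem follows.
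\end{proof}

\section{Shapes of tiling spaces}\label{sec:schemes}

To apply Theorem \ref{thm:decorate} we need bases with little topology of their own. We obtain them by the cut and project method, allowing internal spaces that are not groups.

\subsection{Bases from cut and project schemes}

\begin{definition}
A \emph{scheme} consists of a countable $G$-invariant subgroup $\Lambda<\R^d$ and an action of $\Lambda\rtimes G$ on a locally compact separable metric space $H$, such that:
\begin{itemize}
\item[(a)] $\Lambda$ acts freely and minimally on $H$, and properly and cocompactly on $\R^d\times H$;
\item[(b)] $H$ has a basis of relatively compact open sets $U$ that are \emph{sparse}, meaning that the number of points of $\partial U$ in a $\Lambda$-orbit is bounded;
\item[(c)] for each $\delta>0$, each compact subset of $H$ is covered by $\exp(o(R^d))$ sets whose images under every $\lambda\in\Lambda$ with $|\lambda|\leqslant R$ have diameter less than $\delta$.
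\end{itemize}
The group $\R^d\rtimes G$ acts on the continuum $Z=(\R^d\times H)/\Lambda$, and $\R^d$ acts freely and minimally.
\end{definition}

Fix a countable basis $U_2,U_3,\dots$ of non-empty sparse sets that is permuted by $G$, and let $U_1=GU_2$. Call $[x,h]\in Z$ \emph{regular} if $\Lambda h$ avoids every $\partial U_i$. Regular points are dense, by Baire's theorem.

\begin{proposition}\label{prop:scheme}
There is a base $\ZZ$ and an equivariant surjection $\ZZ\to Z$ that is a $d$-equivalence and is one-to-one over regular points.
\end{proposition}

\begin{proof}
For regular $z=[x,h]$ let $P_j(z)=\{x+\lambda:\lambda h\in U_1\}$, where $x+\lambda$ is labelled by the set of $i\leqslant j$ with $\lambda h\in U_i$. These sets are uniformly discrete and of finite local complexity by properness. They are uniformly relatively dense by minimality and cocompactness. Let $X_j$ be the closure of the graph of $P_j$, and let $\ZZ=\il X_j$, with pattern $P=P_1$. The group $G$ acts on $\ZZ$ because it permutes the $U_i$.

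A tiling lying over any $[x,h]$ in $X_j$ is given by the same formula, except possibly at points $x+\lambda$ with $\lambda h\in\partial U_1\cup\dots\cup\partial U_j$. The number of these is at most some $m=m(j)$. By Theorem \ref{thm:cut} each $X_j\to Z$ is a $d$-equivalence, and hence so is $\ZZ\to Z$. A regular point has one preimage. These preimages are dense and belong to every minimal subset, which gives (B1).

A point of $\Xi$ lies over $[0,h]$ for some $h\in\overline{U_1}$. Its labels at the origin include $i$ if $h\in U_i$, and exclude $i$ if $h\notin\overline{U_i}$. They therefore determine $h$. So the patches of the $P_j$, which are locally constant on $\Xi$, separate its points. This gives (B2). It also shows that each $\beta$ is determined by the patches of some $P_j$ of some fixed radius. For (B3) it thus suffices to show that $P_j$ has $\exp(o(R^d))$ patches of radius $R$.

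Call $h$ \emph{$\delta$-critical} if the $\delta$-ball about $h$ meets both $U_i$ and its complement, for some $i\leqslant j$. Fix $R_0$. We claim that, for small $\delta$, no ball of radius $R_0$ contains more than $m$ elements $\lambda$ for which $\lambda h$ is $\delta$-critical, whatever $h$ is. If this failed as $\delta\to0$, then properness would confine the differences of $m+1$ such elements to a finite set. A limit would give $m+1$ points of one orbit in $\partial U_1\cup\dots\cup\partial U_j$, which is impossible.

Cover $\overline{U_1}$ as in (c). If $h$ and $h'$ lie in one set of the cover, their patches of radius $R$ can differ only at those $\lambda$ for which $\lambda h$ is $\delta$-critical. For $R\geqslant R_0$ there are at most $c\,m(R/R_0)^d$ of these, where $c$ depends only on $d$. So the number of patches is at most
\[
\exp(o(R^d))\cdot2^{\,jcm(R/R_0)^d}.
\]
As $R_0$ is arbitrary, this proves (B3).
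\end{proof}

\begin{example}[Solenoids]\label{ex:solenoid}
Let $L$ be a finitely generated, dense, $G$-invariant subgroup of the dual of $\R^d$. Put $V=\Hom(L,\R)$ and $\Lambda_0=\Hom(L,\Z)$, and let
\[
\Sigma=\il V/2^n\Lambda_0
\]
be the Pontryagin dual of $L[1/2]$. Evaluation embeds $\R^d$ in $V$. The resulting action on $\Sigma$ is free because $L$ is dense, and minimal because $L[1/2]$ embeds in the dual of $\R^d$.

Choose a $G$-invariant complement $H_0$ to $\R^d$ in $V$. Let $\Lambda$ be the projection of $\Lambda_0$ to $\R^d$. It acts by translations on the group
\[
H=\bigl(H_0\times(\Lambda_0\otimes\Z_2)\bigr)/(\Lambda_0\cap H_0),
\]
where $\Z_2$ denotes the $2$-adic integers, and $(\R^d\times H)/\Lambda=\Sigma$. Condition (a) follows, and (c) holds for an invariant metric.

For (b), take the products of clopen sets with small boxes in $H_0$ whose faces lie in level sets of linear forms that are injective on the projection of $\Lambda_0$. Each face then meets each orbit at most once. We may choose the faces to avoid the projection of $\Lambda_0$, so that $0\in\Sigma$ is regular. Its unique preimage $z_0\in\ZZ$ is fixed by $G$.
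\end{example}

\begin{example}[Spheres]\label{ex:sphere}
Let $G$ be trivial, and let $H$ be a sphere of odd dimension greater than $d$. Consider the closure in $\mathrm{Diff}^\infty(H)$ of the set of conjugates of elements of the Hopf circle action. Fathi and Herman \cite{FH} proved that the minimal diffeomorphisms are residual in this closure. Elements of finite order are dense in it, so a generic element $\phi$ also has a sequence of positive powers converging to the identity.

Fix a minimal $\phi$ with this property, and let $\mathbb{G}$ be the closure of the group it generates. This Polish abelian group acts freely, since the fixed set of any element is $\phi$-invariant. It also has infinite rank. Otherwise it would be a countable union of cosets of the closed subgroups $\{\psi:\psi^q=1\}$, $q\geqslant1$. One of these would be open, by Baire's theorem, and would contain a positive power of $\phi$, which has infinite order.

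So $\mathbb{G}$ contains a copy of $\Lambda=\Z^d$ containing $\phi$, and this satisfies (a). Condition (b) holds for every free action of a countably infinite group on a finite-dimensional compactum, by Szab\'o's extension \cite[\S3]{Sza} of a result of Lindenstrauss \cite{Lin}. The Lipschitz constant of $\lambda$ is at most exponential in $|\lambda|$, so $\exp(O(R))$ sets suffice in (c), and this is enough as $d\geqslant2$. The space $Z$ is a bundle over $\T^d$ with fibre $H$. Hence the base of Proposition \ref{prop:scheme} has a $d$-equivalence to $\T^d$.
\end{example}

\subsection{Universality}

\begin{theorem}\label{thm:universal}
Let $d\geqslant2$ and let $Y$ be a pointed continuum. Let $Z$ be the torus $\T^d$, the solenoid $\Sigma$, or the hull of any repetitive aperiodic FLC tiling of $\R^d$. Then there is a repetitive aperiodic FLC tiling $T$ of $\R^d$, with trivial point group, and a pointed shape morphism
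\[
(\Om_t,T)\longrightarrow Z\times Y
\]
that is a $d$-equivalence.
\end{theorem}

\begin{proof}
Write $Y$ as the limit of a tower of finite connected pointed polyhedra. Replace the bonding maps in turn by simplicial approximations preserving base vertices. This does not change the pointed shape, and the base point becomes a vertex thread. With $G$ trivial, Examples \ref{ex:sphere}, \ref{ex:solenoid} and \ref{ex:hull} provide a base $\ZZ$ with a $d$-equivalence to $Z$. Apply Theorem \ref{thm:decorate}, and compose each $f_n$ with $\ZZ\times Y_n\to Z\times Y_n$.
\end{proof}

All shape groups of $\Sigma$ vanish, so taking $Z=\Sigma$ gives the following.

\begin{corollary}
A sequence of groups occurs as the shape groups in degrees $1,\dots,d-1$ of the hull of a repetitive aperiodic FLC tiling of $\R^d$ if and only if it occurs as those of some pointed continuum.
\end{corollary}

\begin{remark}
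Taking $Z=\T^d$ realises $\Z^d\times\Delta$ as a fundamental pro-group, for every tower $\Delta$ of finitely presented groups. Some such factor is needed, since every hull fibres over $\T^d$ \cite{SW} and has first cohomology of rank at least $d$. Nor can the $d$-equivalence be improved to a $(d+1)$-equivalence. That would embed $H^{d+1}(\T^d\times Y)$ in the cohomology of a $d$-dimensional space, which is impossible when $Y$ is a circle.
\end{remark}

\section{Topological space groups}\label{sec:groups}

We first identify the range of the invariant and its dependence on the base point, and then turn to substitution tilings.

\subsection{The range of the invariant}

\begin{theorem}\label{thm:range}
Let $d\geqslant2$ and let $G<\mathrm{O}(d)$ be finite. There is a minimal space $\Om$ of aperiodic FLC tilings of $\R^d$, with point group $G$, such that the following are equivalent for a group $\Gamma$ with a homomorphism to $G$.
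\begin{enumerate}
\item $\Gamma\cong\Gamma(T)$ over $G$, for some repetitive FLC tiling $T$ of $\R^d$ with point group $G$.
\item $\Gamma$ is the inverse limit, over $G$, of a tower of finitely presented groups mapping compatibly onto $G$.
\item $\Gamma\cong\Gamma(T)$ over $G$, for some $T\in\Om$.
\end{enumerate}
Moreover, $\Om$ contains a tiling fixed by $G$.
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma \ref{lem:borel}. We construct a tower of complexes that contains every tower of groups as in (2).

A \emph{chain} is a finite sequence of homomorphisms $G\leftarrow\Delta_1\leftarrow\dots\leftarrow\Delta_k$, $k\geqslant0$, in which all composites to $G$ are onto and each $\Delta_l$ is given by a finite presentation on letters from a fixed countable alphabet. The \emph{parent} of a chain with $k>0$ is obtained by deleting its last term. There are countably many chains. Number them $1,2,\dots$ so that the chain with $k=0$ comes first, and each other chain $i$ comes after its parent $i^-$. Let $\Delta(i)$ be the last group of chain $i$, so that $\Delta(1)=G$.

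Let $Q_1$ be a point $q_1$. For $i>1$, take a finite $2$-complex with fundamental group $\Delta(i)$, and let $Q_i$ be its $G$-cover, with base vertex $q_i$. Then $\pi_1((Q_i)_G,q_i)=\Delta(i)$ for all $i$. The last homomorphism of chain $i$ is induced by a pointed $G$-map $\psi_i\colon Q_i\to Q_{i^-}$. Subdividing in turn, we may take the $\psi_i$ to be simplicial.

Let $\Theta_n$ be the graph consisting of a loop $t$ and $n$ arcs $e_1,\dots,e_n$ issuing from its base point. Form $Y_n$ from $G\times\Theta_n$ and $Q_1,\dots,Q_n$ by gluing the free end of $\{g\}\times e_i$ to $gq_i$. It is connected. Define a $G$-map $p_n\colon Y_{n+1}\to Y_n$ as the identity on $Q_1,\dots,Q_n$, as $\psi_{n+1}$ on $Q_{n+1}$, and on the graphs by
\[
t\mapsto t^{2n+3},\qquad e_i\mapsto t^{2i}e_i\quad(i\leqslant n),\qquad e_{n+1}\mapsto t^{2n+2}e_{(n+1)^-}.
\]
After subdividing the graphs, these maps are simplicial. Let $\Om$ be given by Theorem \ref{thm:decorate} for this tower and the base of Example \ref{ex:solenoid}, with its fixed point $z_0$. The constant thread $q_1$ gives a tiling fixed by $G$.

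Now take a tower as in (2), with its groups presented on our alphabet. Its truncations are chains. Let $i_n$ be the largest index at most $n$ of one of them. Then $y=(q_{i_n})$ is a vertex thread, and the groups $\Delta(i_n)$ form the given tower with repetitions. By van Kampen's theorem,
\[
\Pi_n:=\pi_1\bigl((Y_n)_G,q_{i_n}\bigr)=\langle t\rangle*\Delta(1)*\dots*\Delta(n),
\]
where we use the arcs $e_i$ to move base points. By Lemma \ref{lem:borel},
\[
\Gamma(T_y)\cong\il\,\ph_1\bigl((\Sigma\times Y)_G,(0,y)\bigr)=\il\,(2^n\Lambda_0\rtimes\Pi_n)=\il\Pi_n,
\]
the last equality holding because $\bigcap_n2^n\Lambda_0=0$. The factors $\Delta(i_n)$ form a subtower of $(\Pi_n)$, with limit $\Gamma$. It remains to show that, for fixed $n$, the images of the $\Pi_m$ in $\Pi_n$ have intersection contained in $\Delta(i_n)$.

The map $Y_m\to Y_n$ sends $t$ to $t^{k_m}$, where $k_n=1$ and $k_m=(2m+1)k_{m-1}$. It sends $e_i$ to $t^{J_m(i)}$ followed by an arc. By induction on $m>n$,
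\[
0\leqslant J_m(i)<k_m\qquad\text{and}\qquad0\leqslant J_m(i)-2ik_{m-1}<k_{m-1}.
\]
So for $i\neq i_m$ the integer $J_m(i)-J_m(i_m)$ is at distance more than $k_{m-1}$ from $k_m\Z$. The homomorphism $\Pi_m\to\Pi_n$ sends $\Delta(i)$ into the conjugate of some $\Delta(l)$ by $t$ raised to this power, and sends $\Delta(i_m)$ into $\Delta(i_n)$.

Suppose that $\gamma\in\Pi_n$ lies in the image of every $\Pi_m$. Its exponent sum in $t$ is divisible by every $k_m$, so is zero. The kernel of the exponent sum is the free product of the groups $t^q\Delta(l)t^{-q}$, for $q\in\Z$ and $l\leqslant n$. By the last paragraph, $\gamma$ lies in the subgroup generated by $\Delta(i_n)$ and the factors with $|q|>k_{m-1}$. This holds for every $m$, so the normal form of $\gamma$ shows that $\gamma\in\Delta(i_n)$. Hence $\Gamma(T_y)\cong\Gamma$, and all the identifications made are over $G$.
\end{proof}

Recall from \cite[\S5.3]{HW} the exact sequence
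\[
\Gamma(T)\longrightarrow G\stackrel{\partial}{\longrightarrow}{\il}^1\,\ph_1(\Om_t,T).
\]
It is shown there that $\partial$ is trivial if a translate of $T$ is fixed by $G$. One cannot replace `translate' by `element of the hull'.

\begin{corollary}\label{cor:basepoint}
Locally indistinguishable repetitive tilings can have non-isomorphic topological space groups. For every finite $G<\mathrm{O}(d)$ there is a repetitive aperiodic tiling $T$ with point group $G$ whose hull contains a tiling fixed by $G$, but for which $\Gamma(T)$ is trivial. In particular, $\partial(g)$ is non-trivial for every $g\neq1$.
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem \ref{thm:range}. For the second, take the free group on the set $G$, with its surjection to $G$. The endomorphism raising each generator to the power $|G|+1$ commutes with this surjection and multiplies reduced lengths by $|G|+1$. The tower it defines therefore has trivial limit, and Theorem \ref{thm:range} applies.
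\end{proof}

\subsection{Substitution tilings}

A \emph{block substitution} with expansion $q$ replaces each labelled unit cube by a cubical block of $q^d$ labelled unit cubes. Marking every cube with the same asymmetric motif makes the point group trivial without changing the hull, and we assume that this is done. Write $\Sigma_q$ for the inverse limit of $\T^d$ under multiplication by $q$.

\begin{theorem}\label{thm:subst}
Let $d\geqslant2$. From a finite connected simplicial complex $Y$ with a base vertex $y$ one can compute a primitive aperiodic block substitution in $\R^d$, and a seed for a fixed tiling $T$, such that there is a pointed $d$-equivalence $(\Om_t,T)\to\Sigma_q\times Y$. In particular $\Gamma(T)\cong\pi_1(Y,y)$, so every finitely presented group is the topological space group of a primitive substitution tiling.
\end{theorem}

\begin{proof}
We make the construction of Theorem \ref{thm:decorate} stationary. Apply Section \ref{sec:labels} to $X=\R^d/\Z^d$, with $D(x+\Z^d)=x+\Z^d$ and $\rho=d$. This gives a $d$-equivalence $f\colon K\to\T^d\times Y$.

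Up to translation by $\Z^d$ there are finitely many admissibly labelled sets $\Z^d\cap B_\rho(x)$. Choose a representative of each, with rational centres $x_j$, so that the balls $B_{\rho^*+2\rho}(x_j)$ are disjoint from one another and from $B_{5\rho}$. Here $\rho^*=(2|Y^0|+2)\rho$. The list is computable, since the possible sets are determined by finitely many strict and weak linear inequalities in the squared distances. If a set admits no rational centre, use an algebraic one. Let $B_{r_0}$ contain all these balls. Choose an odd $q>3(r_0+2\rho)$ such that the annulus $r_0<|u|<q/3$ contains at least $\log_2|A|$ lattice points.

For $a\in A$, label the block $\{u\in\Z^d:|u|_\infty<q/2\}$ as in Step 3, with $b=\bar a$. It has a marker at $0$, a bubble at each $x_j$, a code recording $a$ alone, and default labels elsewhere. This defines a computable block substitution $\sigma$. It is primitive, since every letter occurs in every block.

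As $q\rho\geqslant\rho+q\sqrt d/2+1$, expanding by $q$ and substituting defines a map $\sigma\colon K\to K$ covering multiplication by $q$. By Step 4, $f\sigma$ is homotopic to $(q\times\mathrm{id})f$. As in Step 5, $\il(K,\sigma)$ is a space of nested labelled grids, with spacings $1,q,q^2,\dots$. It is minimal, since every point of $K$ is represented in every block. The action on it is free, since it factors onto $\Sigma_q$. As in Step 6, the markers and codes of each labelled grid determine the next one. So $\il(K,\sigma)$ is the hull of the substitution.

The point $(\frac12,\dots,\frac12)\in\T^d$ is fixed by multiplication by $q$. With the constant label $(y,0)$ it gives a fixed point of $\sigma\colon K\to K$, at which the homotopy is stationary. The corresponding tiling $T$ is grown from $2^d$ cubes labelled $(y,0)$ around the origin. We obtain the required $d$-equivalence, and
\[
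\Gamma(T)\cong\il\,\bigl(q^n\Z^d\times\pi_1(Y,y)\bigr)=\pi_1(Y,y).\qedhere
\]
\end{proof}

\begin{corollary}
Fix $d\geqslant2$. No algorithm decides, given a primitive aperiodic block substitution in $\R^d$ and a seed for a fixed tiling $T$, whether $\Gamma(T)$ is trivial. No algorithm decides whether the hull of such a substitution has a connected finite regular cover with non-abelian deck group.
\end{corollary}

\begin{proof}
Triviality of a finitely presented group $\Delta$ is undecidable, by the theorem of Adian and Rabin \cite{Rab}. With Theorem \ref{thm:subst} this gives the first statement.

For the second, choose $Y$ with fundamental group $\Delta*\Delta$. Connected regular covers of the hull with a given finite deck group correspond to epimorphisms onto it from the fundamental pro-group \cite[Theorem 1.1]{GLS}. This pro-group is $\bigl(q^n\Z^d\times(\Delta*\Delta)\bigr)_n$. It has a non-abelian finite quotient exactly when $\Delta*\Delta$ does, that is, exactly when $\Delta$ has a non-trivial finite quotient. Bridson and Wilton \cite{BW} proved that this is undecidable.
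\end{proof}

\end{document}
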